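\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Simple Proofs for Erasure-Resilient Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An erasure-resilient tester must test a function even though an adversary has hidden an $\alpha$ fraction of its values. Dixit, Raskhodnikova, Thakurta and Varma showed that monotonicity on the line can be $\eps$-tested in this model with $O\big(\frac{\log n}{\eps(1-\alpha)}\big)$ queries. They extended the result to bounded derivative properties on hypergrids and to convexity on the line.

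We give short, self-contained proofs of all three theorems. On the line, one harmonic sum pays for every query, erased or not, and no bound on the height of a random search tree is needed. On the hypergrid, the original proof relies on the dimension reduction theorem of Chakrabarty, Dixit, Jha and Seshadhri, which was established by an analysis of alternating paths in maximum-weight matchings. We reprove that theorem, with the same constant, from three elementary properties of a convex projection.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we simplify the basic results on testing real-valued functions with missing values. Dixit, Raskhodnikova, Thakurta and Varma~\cite{DRTV} introduced a model in which some values of the input are erased in advance, and the tester discovers an erasure only by querying it. The binary search tester for sortedness~\cite{EKKRV} breaks in this model, because its pivots can be erased. The remedy in~\cite{DRTV} is to choose the pivots at random.

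We keep that idea and change the accounting. The analysis in~\cite{DRTV} follows a search down a random tree and bounds the cost of finding a pivot at each node. We instead fix a domain point and count the searches that query it. This count is a harmonic sum, whatever the erasures are. The same count handles the extra queries needed for convexity, and it makes the cost of searching a line of the hypergrid $O(\log n)$ even when that line is heavily erased.

\subsection{The Testing Model}

Let $\cD$ be a finite domain and let $f:\cD\to\R\cup\{\perp\}$. We write $\cN=\{x:f(x)\ne\perp\}$ for the set of \emph{nonerased} points, and call $f$ \emph{$\alpha$-erased} if $|\cN|\ge(1-\alpha)|\cD|$. For a nonempty set $\cP$ of real-valued functions on $\cD$, let
\[
\dist(f,\cP)=\min_{h\in\cP}\,\big|\{x\in\cN: f(x)\neq h(x)\}\big|.
\]
Thus $\dist(f,\cP)=0$ exactly when the erased values can be filled in to give a member of $\cP$. We say that $f$ is \emph{$\eps$-far} from $\cP$ if $\dist(f,\cP)\ge\eps|\cN|$. Equivalently, however the erased values are filled in, an $\eps$ fraction of the nonerased values must be changed.

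\begin{definition}[Erasure-resilient tester~\cite{DRTV}]
A \emph{one-sided error $\alpha$-erasure-resilient $\eps$-tester} for $\cP$ receives $\alpha$, $\eps$ and query access to an $\alpha$-erased function $f$. It always accepts if $\dist(f,\cP)=0$, and it rejects with probability at least $2/3$ if $f$ is $\eps$-far from $\cP$. Its query complexity is measured in the worst case.
\end{definition}

\subsection{The Properties}

Throughout, $[n]=\{1,\dots,n\}$ and $n\ge2$.

\subparagraph{Monotonicity and convexity}
A function $h:[n]\to\R$ is \emph{monotone} if it is nondecreasing, and \emph{convex} if the differences $h(x+1)-h(x)$ are nondecreasing. Without erasures, both properties are testable with $O(\log n/\eps)$ queries~\cite{EKKRV,PRR}.

\subparagraph{Bounded derivative properties (BDPs)}
For each $k\in[d]$, fix bounds $l_k,u_k:[n-1]\to\R\cup\{\pm\infty\}$ with $l_k<u_k$. Let $\be_k$ be the $k$-th unit vector, and let $\cP^k$ be the set of functions $h:[n]^d\to\R$ such that
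\[
l_k(x_k)\le h(x+\be_k)-h(x)\le u_k(x_k)\qquad\text{whenever }x_k<n.
\]
The BDP with these bounds is $\cP=\cP^1\cap\dots\cap\cP^d$. This class, introduced in~\cite{CDJS}, contains monotonicity and the Lipschitz property. Every BDP is nonempty: it contains $x\mapsto\sum_k\sum_{t<x_k}c_k(t)$ for any reals $c_k(t)\in[l_k(t),u_k(t)]$.

\subsection{Our Results}

We reprove the three main theorems of~\cite{DRTV} at full strength. The works cited below are cited for credit only; no proof depends on them. We do not treat the generic transformations or the comparisons between models in~\cite{DRTV}.

\subparagraph{Monotonicity on the line}
The central result is proved in Section~\ref{sec:line}.

\begin{theorem}[Monotonicity on the line]\label{thm:line}
For all $\alpha,\eps\in(0,1)$, monotonicity of real-valued functions on $[n]$ has a one-sided error $\alpha$-erasure-resilient $\eps$-tester that makes $O\big(\frac{\log n}{\eps(1-\alpha)}\big)$ queries.
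\end{theorem}

Our tester is a variant of the one in~\cite{DRTV}: it samples pivots without replacement, and it abandons a search whose target is erased. As in~\cite{DRTV}, averaging over the target is what pays for erased queries. The original proof combines a level-by-level bound on these queries with a theorem on the height of random binary search trees~\cite{Reed}. We replace both by Claim~\ref{clm:see}(3). That calculation adapts the familiar analysis of Quicksort and treaps~\cite{SA} to points that are queried but cannot serve as pivots. Soundness is the usual argument through a common pivot~\cite{EKKRV}.

Newman and Varma~\cite{NV} later gave a nonadaptive tester, using a lemma on intervals with few nonerased points. Its dependence on the proximity parameter is worse, so it does not imply Theorem~\ref{thm:line}.

\subparagraph{BDPs on the hypergrid}
Section~\ref{sec:bdp} proves the following theorem. The version in~\cite{DRTV} assumes $\alpha\le\eps/(970d)$.

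\begin{theorem}[BDPs on the hypergrid]\label{thm:bdp}
For all $\alpha,\eps\in(0,1)$ with $\alpha\le\eps/(8d)$, every BDP on $[n]^d$ has a one-sided error $\alpha$-erasure-resilient $\eps$-tester that makes $O\big(\frac{d\log n}{\eps}\big)$ queries.
\end{theorem}

We need neither the reduction from BDPs to monotonicity in~\cite{DRTV} nor its separate treatment of heavily erased lines. The deepest ingredient of the original proof is the dimension reduction theorem of~\cite{CDJS}, which rests on the alternating path method of~\cite{CS}. We give a proof without matchings, which to our knowledge is new. It keeps the telescoping scheme of~\cite{CDJS}, but replaces the size of an extremal matching by a potential defined through a smoothed $\ell_1$ projection.

The ingredients of this proof have precedents. Order-preserving operators have long been used to repair one direction without damaging another, from sorting~\cite{GGLRS} to the directed heat flow of Ferreira Pinto~\cite{Fer}. Our proof that the projection preserves order is the lattice argument of Topkis~\cite{Top}. Deducing stability from order preservation and a conserved sum is an idea of Crandall and Tartar~\cite{CT}.

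For monotonicity, Chandramouleeswaran, Newman, Pelleg and Varma~\cite{CNPV} remove the restriction on $\alpha$, at the price of a factor $\log^{O(d)}n$ in the query complexity.

\subparagraph{Convexity on the line}
Section~\ref{sec:conv} obtains the last theorem from the same search.

\begin{theorem}[Convexity on the line]\label{thm:conv}
For all $\alpha,\eps\in(0,1)$, convexity of real-valued functions on $[n]$ has a one-sided error $\alpha$-erasure-resilient $\eps$-tester that makes $O\big(\frac{\log n}{\eps(1-\alpha)}\big)$ queries.
\end{theorem}

As in~\cite{DRTV}, the tester walks from each pivot to a nonerased neighbor. The anchor sets and the interval-by-interval repair used there are replaced by one transitive relation on pairs. This relation is close in spirit to the triple tests of Belovs, Blais and Bommireddi~\cite{BBB} for functions without erasures.

\section{Monotonicity Tester for the Line}\label{sec:line}

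In this section, we prove Theorem~\ref{thm:line}. Let $\cP$ be monotonicity, and call a pair $a<b$ of nonerased points \emph{consistent} if $f(a)\le f(b)$. We use only three facts about this notion.
\begin{enumerate}
\item[(C1)] If $\dist(f,\cP)=0$, then all pairs are consistent.
\item[(C2)] If $a<c<b$ and both $(a,c)$ and $(c,b)$ are consistent, then so is $(a,b)$.
\item[(C3)] If all pairs in $G\subseteq\cN$ are consistent, then some $h\in\cP$ agrees with $f$ on $G$.
\end{enumerate}
The first two are immediate. For the third, give each point outside $G$ the value of a nearest point of $G$, breaking ties to the left. If $G$ is empty, any $h\in\cP$ will do.

Let $I[s,x]$ be the set of integers between $s$ and $x$, in either order, including both ends. The tester repeats Algorithm~\ref{alg:round}, which we call a \emph{round}.

\begin{algorithm}[ht]
\caption{One Round of the Tester for the Line}\label{alg:round}
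\begin{algorithmic}[1]
\State Choose a point $s\in[n]$ and an ordering $\pi$ of $[n]$, uniformly and independently.
\State Query $s$. \textbf{Accept} and stop if it is erased.
\State Set $W\gets[n]$.
\While{$W\ne\emptyset$}
\State Remove from $W$ its earliest point $x$ under $\pi$, and query $x$.
\State If $x$ is nonerased, remove from $W$ every $y$ with $x\in I[s,y]$. \Comment{Points behind $x$.}
\EndWhile
\State \textbf{Reject} if a nonerased $x\neq s$ found in the loop is inconsistent with $s$; otherwise \textbf{accept}.\label{step:check}
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Say that $s\in\cN$ \emph{sees} $x\in[n]$ if no point of $\cN\cap I[s,x]$ comes before $x$ in $\pi$. Put $\lambda=1+2\ln n$.

\begin{claim}\label{clm:see}
\leavevmode
\begin{enumerate}
\item For $s\in\cN$, the loop queries exactly the points that $s$ sees.
\item Any two points $a,b\in\cN$ see a common point of $\cN\cap I[a,b]$.
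\item For every $x\in[n]$, erased or not, $\sum_{s\in\cN}\Pr_\pi[s\text{ sees }x]\le\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) A point $y$ is skipped only if an earlier nonerased point lies in $I[s,y]$, so all seen points are queried. If $y$ is not seen, the earliest point of $\cN\cap I[s,y]$ comes before $y$. That point is seen, hence queried, and afterwards $y$ is not in $W$.

(2) Take the earliest point of $\cN\cap I[a,b]$.

(3) The $k$-th nonerased point to the left of $x$ sees $x$ exactly when $x$ is the earliest of $k+1$ given points. This has probability $1/(k+1)$, and the same holds on the right. Allowing for $s=x$, the sum is at most $1+2\sum_{k=1}^{n-1}\frac1{k+1}\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:round}
A round makes at most $1+\lambda$ queries in expectation before Step~\ref{step:check}. For any property $\cP$ and notion of consistency satisfying (C1)--(C3), it accepts if $\dist(f,\cP)=0$, and it rejects with probability at least $\dist(f,\cP)/n$.
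\end{lemma}

\begin{proof}
By parts (1) and (3) of the claim, the expected number of queries in the loop is
\[
\frac1n\sum_{x\in[n]}\sum_{s\in\cN}\Pr_\pi[s\text{ sees }x]\le\lambda.
\]
Acceptance follows from (C1). Now fix $\pi$, and let $G$ be the set of $s\in\cN$ for which the round accepts. Any $a<b$ in $G$ see a common nonerased $c\in I[a,b]$. If $c\in\{a,b\}$, the pair $(a,b)$ passed Step~\ref{step:check}. Otherwise $(a,c)$ and $(c,b)$ passed it, and (C2) applies. So all pairs in $G$ are consistent, and (C3) gives $|\cN\setminus G|\ge\dist(f,\cP)$. The round rejects for every $s\in\cN\setminus G$.
\end{proof}

\begin{lemma}[Repetition]\label{lem:repeat}
Suppose a procedure makes at most $q$ queries in expectation, accepts whenever $\dist(f,\cP)=0$, and rejects every $\alpha$-erased $\eps$-far function with probability at least $p$. Then $\cP$ has a one-sided error $\alpha$-erasure-resilient $\eps$-tester that makes $O(q/p)$ queries.
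\end{lemma}

\begin{proof}
Run the procedure $R=\lceil 2/p\rceil$ times independently and reject if any run rejects, but stop and accept rather than exceed $6Rq$ queries. Consider the runs on an $\eps$-far input without this cap. They all accept with probability at most $e^{-2}$. By Markov's inequality, they exceed the cap with probability at most $1/6$. The error is at most $e^{-2}+1/6<1/3$.
\end{proof}

If $f$ is $\eps$-far, then $\dist(f,\cP)/n\ge\eps(1-\alpha)$. Theorem~\ref{thm:line} follows by taking $q=1+\lambda$ and $p=\eps(1-\alpha)$.

\section{BDP Tester for the Hypergrid}\label{sec:bdp}

In this section, we prove Theorem~\ref{thm:bdp}. We first treat a single line, then prove the dimension reduction, and finally combine the two.

\subsection{BDPs on the Line}\label{sec:bdp-line}

For a BDP on $[n]$ with bounds $l,u$, call nonerased points $a<b$ consistent if
\[
\sum_{t=a}^{b-1}l(t)\le f(b)-f(a)\le\sum_{t=a}^{b-1}u(t).
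\]
Facts (C1) and (C2) follow by adding inequalities. For (C3), let $a<b$ be consecutive points of $G$. Consistency lets us write $f(b)-f(a)$ as a sum of real increments, one from each interval $[l(t),u(t)]$ with $a\le t<b$. Use these increments between $a$ and $b$, and any allowed increments beyond the ends of $G$. Hence Lemma~\ref{lem:round} holds for every BDP on the line.

\subsection{Dimension Reduction}

All functions in this subsection are free of erasures.

\begin{lemma}[Dimension reduction; first proved in~\cite{CDJS}]\label{lem:dim}
For every BDP $\cP$ and every $F:[n]^d\to\R$,
\[
\dist(F,\cP)\le4\sum_{k=1}^d\dist(F,\cP^k).
\]
\end{lemma}

Fix $\delta\in(0,1]$ and let $\varphi(t)=\sqrt{t^2+\delta^2}$. This function is strictly convex and $|\varphi'|<1$. Let $V$ be a finite set, and let $\cC\subseteq\R^V$ be a nonempty set defined by inequalities of the form $h(x)-h(y)\le c_{xy}$. Such a set is closed and convex. It is also preserved by adding constants and by taking pointwise minima and maxima. For $f\in\R^V$, define
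\[
Hf=\operatorname*{arg\,min}_{h\in\cC}\ \sum_{x\in V}\varphi\big(f(x)-h(x)\big),
\qquad
v_f(x)=\varphi'\big(f(x)-Hf(x)\big).
\]
The minimizer exists because the objective tends to infinity with $h$, and it is unique by strict convexity.

\begin{claim}\label{clm:proj}
\textup{(1)} $H(f+c)=Hf+c$ for every constant $c$. \textup{(2)} $\sum_x v_f(x)=0$. \textup{(3)} If $f\le g$, then $Hf\le Hg$.
\end{claim}

\begin{proof}
Part (1) holds because $\cC+c=\cC$. For (2), differentiate the objective at $Hf+c$ with respect to $c$, at $c=0$. For (3), put $a=Hf$ and $b=Hg$. At every point,
\[
\varphi(f-\min(a,b))+\varphi(g-\max(a,b))\le\varphi(f-a)+\varphi(g-b).
\]
This is an equality where $a\le b$. Where $a>b$, it follows from convexity: the arguments on the left lie between $f-a$ and $g-b$ and have the same sum. Now sum over $V$. Since $b$ is optimal for $g$, it follows that $\min(a,b)$ is at least as good for $f$ as $a$. By uniqueness, $\min(a,b)=a$.
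\end{proof}

By Claim~\ref{clm:proj}(2), we can define the \emph{potential} of $f$ in three equivalent ways:
\begin{equation}\label{eq:mu}
\mu(f)=\sum_x\max(v_f(x),0)=\sum_x\max(-v_f(x),0)=\frac12\sum_x|v_f(x)|.
\end{equation}

\begin{claim}\label{clm:stable}
Changing one value of $f$ changes $\mu(f)$ by at most $1$.
\end{claim}

\begin{proof}
By symmetry, suppose that $g$ is obtained by increasing $f(z)$. Then $Hg\ge Hf$, so $v_g(x)\le v_f(x)$ for all $x\ne z$. Every summand in the first two sums of~\eqref{eq:mu} lies in $[0,1]$. The first sum therefore gives $\mu(g)\le\mu(f)+1$, and the second gives $\mu(f)\le\mu(g)+1$.
\end{proof}

Write $H_k$ and $\mu_k$ for the projection and potential of $\cC_k=\cP^1\cap\dots\cap\cP^k$. For $k=0$ there are no constraints, so $H_0$ is the identity and $\mu_0=0$.

\begin{claim}\label{clm:slice}
If $g\in\cP^k$, then $H_kg=H_{k-1}g$, and hence $\mu_k(g)=\mu_{k-1}(g)$.
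\end{claim}

\begin{proof}
Split $[n]^d$ into slices by fixing coordinates $k,\dots,d$. The constraints of $\cC_{k-1}$ never connect different slices, and they are the same in every slice. So $H_{k-1}$ applies one and the same projection $H$ to each slice. Let $g'$ and $g''$ be the restrictions of $g$ to two slices that differ only in their $k$-th coordinates, $t$ and $t+1$. Since $g'+l_k(t)\le g''\le g'+u_k(t)$, parts (1) and (3) of Claim~\ref{clm:proj} give
\[
Hg'+l_k(t)\le Hg''\le Hg'+u_k(t),
\]
where infinite bounds are vacuous. Thus $H_{k-1}g$, the minimizer over $\cC_{k-1}$, lies in the smaller set $\cC_k$. It is therefore the minimizer there too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Let $D_k=\dist(F,\cP^k)$, and choose $g\in\cP^k$ that differs from $F$ at $D_k$ points. By Claims~\ref{clm:stable} and~\ref{clm:slice},
\[
\mu_k(F)\le\mu_k(g)+D_k=\mu_{k-1}(g)+D_k\le\mu_{k-1}(F)+2D_k.
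\]
Sum over $k$ and write $h_\delta=H_dF\in\cP$. By~\eqref{eq:mu},
\begin{equation}\label{eq:final}
\sum_x\frac{|F(x)-h_\delta(x)|}{\sqrt{(F(x)-h_\delta(x))^2+\delta^2}}=2\mu_d(F)\le4\sum_kD_k.
\end{equation}
The functions $h_\delta$ are uniformly bounded, since comparison with any fixed $h^*\in\cP$ gives $\sum_x|F(x)-h_\delta(x)|\le\sum_x(|F(x)-h^*(x)|+1)$. So they converge to some $h\in\cP$ along a sequence $\delta\to0$. At each point where $h(x)\ne F(x)$, the summand in~\eqref{eq:final} tends to $1$. Hence there are at most $4\sum_kD_k$ such points.
\end{proof}

\subsection{The Tester}

Choose one of the $dn^{d-1}$ axis-parallel lines uniformly at random. If it has direction $k$, run one round on it with the bounds $l_k,u_k$, as in Section~\ref{sec:bdp-line}. By Lemma~\ref{lem:round}, this procedure makes at most $1+\lambda$ queries in expectation and accepts whenever $\dist(f,\cP)=0$. The distances on the lines of direction $k$ add up to $\dist(f,\cP^k)$, so it rejects with probability at least
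\[
\frac1{dn^d}\sum_{k=1}^d\dist(f,\cP^k).
\]
Suppose $f$ is $\eps$-far from $\cP$, and obtain $F$ by replacing each erased value with $0$. Then $\dist(F,\cP^k)\le\dist(f,\cP^k)+\alpha n^d$. As in~\cite{DRTV}, we apply the dimension reduction to the filled-in function:
\[
\eps(1-\alpha)n^d\le\dist(f,\cP)\le\dist(F,\cP)\le4\sum_{k=1}^d\dist(f,\cP^k)+4d\alpha n^d.
\]
For $\alpha\le\eps/(8d)$, the rejection probability is thus at least $\frac{\eps(1-\alpha)}{4d}-\alpha\ge\frac{3\eps}{32d}$. Lemma~\ref{lem:repeat} completes the proof of Theorem~\ref{thm:bdp}.

\section{Convexity Tester for the Line}\label{sec:conv}

In this section, we prove Theorem~\ref{thm:conv}. For nonerased points $a<b$, let $m(a,b)=\frac{f(b)-f(a)}{b-a}$. For $x\in\cN$, let $x^+$ be the next nonerased point, and put $\sigma(x)=m(x,x^+)$. If $x$ is the last nonerased point, put $\sigma(x)=+\infty$. Call $a<b$ consistent if
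\[
\sigma(a)\le m(a,b)\le\sigma(b).
\]

\begin{claim}
This notion satisfies (C1)--(C3) for convexity.
\end{claim}

\begin{proof}
(C1) The slope of a chord of a convex function is nondecreasing in each endpoint.

(C2) We have $\sigma(a)\le m(a,c)\le\sigma(c)\le m(c,b)\le\sigma(b)$, and $m(a,b)$ is a weighted average of $m(a,c)$ and $m(c,b)$.

(C3) For $a<c<b$ in $G$, we have $m(a,c)\le\sigma(c)\le m(c,b)$. So the piecewise linear interpolation of $f$ on $G$, continued linearly beyond its ends, is convex. If $|G|\le1$, use a constant function.
\end{proof}

To carry out Step~\ref{step:check}, the round needs $\sigma(x)$ for each nonerased $x$ that $s$ sees, including $s$ itself. It queries $x+1,x+2,\dots$ until it reaches $x^+$ or the end of the line. Let $w(x)$ be the number of these queries. Walks from different points are disjoint, so $\sum_{x\in\cN}w(x)\le n$. By Claim~\ref{clm:see}(3), the expected additional cost is
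\[
\frac1n\sum_{x\in\cN}w(x)\sum_{s\in\cN}\Pr_\pi[s\text{ sees }x]\le\lambda.
\]
Theorem~\ref{thm:conv} follows from Lemmas~\ref{lem:round} and~\ref{lem:repeat}, with $q=1+2\lambda$ and $p=\eps(1-\alpha)$.

\section{Conclusions and Open Problems}

All three testers repeat one search, which uses neither $\alpha$ nor $\eps$ and costs $O(\log n)$ queries in expectation for every pattern of erasures. Our arguments leave two questions untouched.
\begin{itemize}
\item The search adapts to the locations of the erasures. Can a nonadaptive tester match Theorem~\ref{thm:line} for all $\alpha$ and $\eps$?
\item The restriction $\alpha=O(\eps/d)$ arises because the erased values are charged once in each direction. As asked in~\cite{DRTV}, how many erasures can a tester that samples axis-parallel lines tolerate?
\end{itemize}

\end{document}
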